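\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Na}{Nash_n(X)}
\newcommand{\Nn}{\overline{Nash_n(X)}}
\newcommand{\sd}{\check{\sigma}}
\newcommand{\NP}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Asymptotic behavior of higher Nash blowups\\ of toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yasuda asked whether the higher Nash blowups of a variety become non-singular, whether they stabilize,
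and whether they are bounded. We settle the last two questions for all normal toric surfaces and, in every
dimension, for all isolated cyclic quotient singularities. The answer is positive exactly for
$\frac1D(1,\ldots,1)$ and $\frac1{b^2-1}(1,\ldots,1,b,\ldots,b)$, and these are resolved by every Nash
blowup of large order. As for the first question, we prove that in each dimension at least two, almost all
isolated cyclic quotient singularities have no non-singular Nash blowup of any order, even after
normalization. The main tool is a formula for the limit of the higher Nash blowups of a toric surface in
terms of Seshadri constants.
\end{abstract}

\section*{Introduction}

The Nash blowup of order $n$ of a variety $X$, denoted by $\Na$, parameterizes the $n$th infinitesimal
neighborhoods of the non-singular points of $X$ together with their limits. T. Yasuda conjectured that in
characteristic zero it is non-singular for $n\gg0$, and proved this for curves (\cite{Y}). He later posed
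three questions on the sequence formed by these blowups (\cite{Y1}, Question 1.3 and Remark 1.5). Does it
become non-singular? Does it stabilize? Is it \textit{bounded}, that is, does a single proper birational
model of $X$ dominate all of its terms?

Toric varieties are the natural testing ground. For normal toric $X$, D. Duarte identified the fan of the
normalization $\Nn$ with a Gr\"obner fan, and deduced that $\Na\to X$ is not an isomorphism if $X$ is singular
and $n\geq1$ (\cite{D}). Using that description, R. Toh-Yama proved that every higher Nash blowup of the
$A_3$-singularity is singular (\cite{T}; see \cite{DN} for positive characteristic). E. Ch\'avez-Mart\'inez
showed that the normalized $n$th Nash blowup of $A_n$ dominates the minimal resolution (\cite{C}). The last
two results concern particular singularities, and they leave open whether $A_3$ is an exception or the rule.
On the other hand, the analogous sequence of F-blowups stabilizes for every normal toric variety (\cite{Y1}).

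We study Yasuda's questions for the isolated cyclic quotient singularities $X=\frac1D(a_1,\ldots,a_d)$,
$d\geq2$. This class contains all normal toric surface singularities. Our first result answers the second and
third questions completely (Theorem \ref{t. bounded}): \textit{if $X$ is
$$\tfrac1D(1,\ldots,1)\qquad\mbox{or}\qquad\tfrac1{b^2-1}(1,\ldots,1,b,\ldots,b),$$
then $\Na$ is non-singular and independent of $n$ for $n\gg0$; in all other cases the number of exceptional
divisors of $\Nn$ tends to infinity.}

We then turn to the first question. \textit{If the minimal resolution of a toric surface has two adjacent
exceptional curves of self-intersection at most $-4$, then $\Nn$ is singular for all $n\gg0$, unless
$X=\frac1{b^2-1}(1,b)$} (Theorem \ref{t. surfaces}). A uniform version of the argument shows that $A_3$ is the
rule (Theorem \ref{t. almost all}): \textit{for each $d\geq2$, the proportion of the singularities
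$\frac1D(a_1,\ldots,a_d)$ which are resolved by a Nash blowup of some order, normalized or not, tends to zero as
$D\to\infty$.} We do not obtain the full list of those satisfying Yasuda's conjecture, since we have not
excluded that an unbounded sequence consists of non-singular varieties.

The idea is to pass to the limit instead of computing the Gr\"obner fans. For a surface, the rescaled support
functions of the higher Nash blowups converge, and the limit is determined by the negative curves on blowups of
projective toric surfaces at a general point (Theorem \ref{t. limit}). Such curves have been much studied in
connection with symbolic Rees algebras and Mori dream spaces (\cite{Cu}, \cite{KN}, \cite{GGK1}), and we borrow
from \cite{GGK2} the point of view of following them as the toric surface varies. Their existence is a difficult
problem in general. However, if the Nash blowups are bounded then these curves must exist, and they are
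constrained enough to be classified.

Section 1 translates the higher Nash blowup into an interpolation problem. In Section 2 we compute the limit and
decide when it can be piecewise linear. Section 3 treats boundedness and stabilization, and Section 4 treats
non-singularity. We work over an algebraically closed field $k$ of characteristic zero.

\section{Higher Nash blowup and interpolation}

We begin with a combinatorial description of $\Na$, and with a lemma that reduces our questions to surfaces.

\subsection{The Newton polyhedron of order $n$}

Let $M$ be a lattice of rank $d$ and let $\sigma$ be a strictly convex rational cone of dimension $d$ in the
dual space. Put $A=\sd\cap M$ and $X=\Spec k[A]$. We denote by $\mu(f)$ the multiplicity of $f\in k[M]$ at the
identity $\one$ of the torus, and by $J_n\subset k[A]$ the ideal defined by $\mu(f)\geq n+1$. Applying
logarithmic derivatives, we see that $f=\sum c_ux^u$ satisfies $\mu(f)\geq n+1$ if and only if
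$\sum c_uP(u)=0$ for every polynomial $P$ of degree at most $n$.

The \textit{rank} of $S\subset M$ is the number of independent conditions that $S$ imposes on these polynomials.
An \textit{$n$-basis} is a set $B$ whose rank and cardinality both equal $\binom{n+d}{d}$. For $B\subset A$ this
means that the monomials $x^u$, $u\in B$, form a basis of $k[A]/J_n$. We write
$$u_B=\sum_{u\in B}u,\qquad \NP_n(S)=\mbox{conv}\{u_B\mid B\subset S\mbox{ is an $n$-basis}\}+\sd.$$
The next statement is a form of the description given in \cite{CDG}.

\begin{pro}\label{p. ideal}
$\Na$ is the blowup of the ideal generated by the monomials $x^{u_B}$, where $B\subset A$ runs over the $n$-bases.
\end{pro}
\begin{proof}
By \cite{Y}, Proposition 1.8, and \cite{OZ}, Theorem 3.1, $\Na$ is the blowup of the fractional ideal generated
by the maximal minors of a system of generators of the module of principal parts of order $n$, written in a basis
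over the function field. That module is generated by the classes of $1\otimes x^u$, $u\in A$. In the basis dual to
the operators $(x\partial_x)^\gamma$, $|\gamma|\leq n$, such a class has coordinates $x^u(u^\gamma)_\gamma$.
The non-zero minors are therefore constant multiples of the $x^{u_B}$.
\end{proof}

Thus the fan $\Sigma_n$ of $\Nn$ is the normal fan of $\NP_n(A)$. Its maximal cones are the domains of
linearity of
$$\varphi_n(w)=\min_{B\subset A}w(u_B),\qquad w\in\sigma.$$
The chart of $\Na$ at a vertex $u_B$ is given by the semigroup generated by $A$ and all differences
$u_{B'}-u_B$. If $\Na$ or $\Nn$ is non-singular, then $\Sigma_n$ is regular.

An $n$-basis $B\subset S$ is \textit{$w$-minimal} in $S$ if it minimizes $w(u_B)$. An \textit{exchange} replaces
one point of $B$ by a point of $S\setminus B$ so as to produce another $n$-basis. We use the following standard
properties of the greedy algorithm, valid when $w$ takes finitely many values on $S$ below any given bound.
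\begin{itemize}
\item $B$ is $w$-minimal if and only if, for all $t$, the cardinality of $B\cap\{w\leq t\}$ equals the rank of
$S\cap\{w\leq t\}$.
\item If every exchange strictly increases $w(u_B)$, then $B$ is the only $w$-minimal basis.
\end{itemize}
In particular, if $w\in\sigma$ is \textit{generic}, that is, injective on $M$, the $w$-minimal basis of $A$
consists of the exponents of the monomials outside the initial ideal $in_w(J_n)$. Here initial terms are those of
largest weight. This is the link with the Gr\"obner fan of \cite{D}.

\subsection{Cyclic quotient singularities}

From now on $d\geq2$, $D\geq2$, the integers $a_1,\ldots,a_d$ are prime to $D$, and
$$M=\Big\{c\in\Z^d\ \Big|\ \sum a_ic_i\equiv0 \bmod D\Big\},\qquad A=M\cap\N^d.$$
We write $X=\frac1D(a_1,\ldots,a_d)$. Permuting the weights, or multiplying them by a unit modulo $D$, does not
change $X$.

\begin{defi}
We call $X$ \textit{special} if it is $\frac1D(1,\ldots,1)$, or $\frac1{b^2-1}(1,\ldots,1,b,\ldots,b)$ for some
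$b\geq2$.
\end{defi}

For $d=2$ we use the following notation (see \cite{CLS}, Chapter 10). The primitive generators of $\sd$ are
$u_1,u_2$; they span a sublattice of index $D$ in $M$. The primitive generators of the rays of the minimal
resolution are $v_0,\ldots,v_{r+1}$. These rays belong to every regular subdivision of $\sigma$. We have
$v_{l-1}+v_{l+1}=b_lv_l$ with $b_l\geq2$, and we call $[b_1,\ldots,b_r]$ the \textit{chain} of $X$. For
$X=\frac1D(1,a)$, $0<a<D$, it is the Hirzebruch--Jung expansion of $D/a$. The integers $p_l=v_l(u_1)$ and
$q_l=v_l(u_2)$ satisfy
$$0=p_0<p_1=1<\cdots<p_{r+1}=D,\qquad D=q_0>\cdots>q_r=1>q_{r+1}=0,$$
and $D=p_{l+1}q_l-p_lq_{l+1}$. Consequently, for $1\leq l\leq r$,
\begin{equation}\label{e. rho}
\frac{D}{p_lq_l}=b_l-\frac{p_{l-1}}{p_l}-\frac{q_{l+1}}{q_l}>b_l-2.
\end{equation}
The special surfaces are those with chain $[b]$ or $[b,b]$. A \textit{shift} of $A$ is a set $(o+\sd)\cap M$
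with $o\in M\otimes\R$.

\begin{lem}\label{l. face}
Let $X'=\frac1D(a_1,a_2)$, with semigroup $A'$. There are shifts $S_c$ of $A'$, $c\in\N^{d-2}$, with $S_0=A'$,
such that for every $n$ the Minkowski sum
$$\sum_{|c|\leq n}\NP_{n-|c|}(S_c)$$
is a translate of a face of $\NP_n(A)$. Its normal fan $\Sigma_n'$ refines the fan of $\overline{Nash_n(X')}$, has
no more maximal cones than $\Sigma_n$, and is regular if $\Sigma_n$ is regular.
\end{lem}
\begin{proof}
Write the points of $\Z^d$ as $(y,z)\in\Z^2\times\Z^{d-2}$. The fiber of $A$ over $z=c$ is a translate of a shift
$S_c$ of $A'$. Every polynomial of degree at most $n$ can be written uniquely as
$\sum_{|c|\leq n}\binom zcP_c(y)$ with $\deg P_c\leq n-|c|$, where $\binom zc=\prod\binom{z_i}{c_i}$. On the fiber
over $c'$, the function $\binom zc$ equals $1$ if $c=c'$, and vanishes if $c\neq c'$ and $|c|\geq|c'|$.

Let $w(y,z)=|z|$. By the above, evaluation matrices are block triangular with respect to $w$, and $A\cap\{w\leq t\}$
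has rank at most $\sum_{|c|\leq\min(t,n)}\binom{n-|c|+2}{2}$. Choose an $(n-|c|)$-basis in the fiber over $c$ for
each $|c|\leq n$. The union is an $n$-basis attaining these bounds, so it is $w$-minimal. Conversely, a $w$-minimal
basis attains the bounds, so its diagonal blocks are square and invertible. The block of level $t$ is the direct sum
of the evaluation matrices of the fibers with $|c|=t$, and hence the basis is a union of the same kind. This
identifies the face on which $w$ is minimal. The assertions on $\Sigma_n'$ follow, because the summand for $c=0$ is
$\NP_n(A')$ and faces of regular cones are regular.
\end{proof}

\section{The limit of the higher Nash blowups of a toric surface}

In this section $d=2$ and $w$ lies in the interior of $\sigma$. We compute the limit of $\varphi_n/n^3$ and show that
it can be piecewise linear only if $X$ is special.

\subsection{Negative curves and the limit}

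Put $w_i=w(u_i)$ and $Q(w)=w_1w_2/D$. The triangle $T_w=\sd\cap\{w\leq1\}$ has area $1/(2Q)$ with respect to $M$.
For $0\neq f\in k[M]$, let $o_f+\sd$ be the smallest real translate of $\sd$ containing the support of $f$, and set
$$\ell_w(f)=\max\{w(u-o_f)\mid u\in\supp f\}.$$
This is the least $t$ such that a translate of $tT_w$ contains $\supp f$. It is additive on products. As a function
of $(w_1,w_2)$ it is convex, piecewise linear and non-decreasing in each variable. Define
$$\alpha(w)=\inf\{\ell_w(f)/\mu(f)\mid f\mbox{ irreducible},\ \mu(f)>0\}.$$
Being homogeneous and non-decreasing in each variable, $\alpha$ is continuous.

For rational $w$, let $Y_w$ be the blowup at $\one$ of the projective toric surface defined by $T_w$. Let $E$ be the
exceptional curve and $H$ the pullback of the $\Q$-divisor defined by $T_w$. Then $Y_w$ is $\Q$-factorial of Picard
number two, $H^2=1/Q$, and the strict transform $Z_f$ of the closure of $\{f=0\}$ is numerically equivalent to
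$\ell_w(f)H-\mu(f)E$. Therefore, if $f$ and $g$ are irreducible and not associate,
\begin{equation}\label{e. bezout}
\ell_w(f)\,\ell_w(g)\geq Q(w)\,\mu(f)\,\mu(g).
\end{equation}
Together with the bigness of $tH-E$ for $t>\sqrt Q$, this gives $0<\alpha\leq\sqrt Q$. These inequalities extend to
all $w$ by continuity.

We say that an irreducible $f$ is \textit{negative at $w$} if $\ell_w(f)<\mu(f)\sqrt{Q(w)}$. This condition is open in
$w$. Such an $f$ exists if and only if $\alpha(w)<\sqrt{Q(w)}$. By (\ref{e. bezout}) it is then unique up to a unit,
and $\alpha(w)=\ell_w(f)/\mu(f)$.

\begin{teo}\label{t. limit}
For every $w$ in the interior of $\sigma$,
$$\Phi(w):=\lim_{n\to\infty}\frac{6\,\varphi_n(w)}{n^3}=\alpha(w)+\frac{Q(w)}{\alpha(w)}.$$
For rational $w$ this equals $\varepsilon Q+1/\varepsilon$, where $\varepsilon$ is the Seshadri constant at $\one$ of the
polarized toric surface defined by $T_w$.
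\end{teo}
\begin{proof}
The $\varphi_n$ are non-decreasing in $w_1,w_2$ and the right-hand side is continuous, so we may assume $w$ rational.
Put $\beta=Q/\alpha$. The pseudoeffective cone of $Y_w$ is spanned by $E$ and $\alpha H-E$. Dually, the nef cone is
spanned by $H$ and $\beta H-E$, so $\varepsilon=1/\beta$. The volume of $tH-E$ is $0$ for $t\leq\alpha$ and $t^2/Q-1$ for
$t\geq\beta$. For $\alpha<t<\beta$, the positive part of the Zariski decomposition is
$\frac{t-\alpha}{\beta-\alpha}(\beta H-E)$, whence
$$\vol(tH-E)=\frac{(t-\alpha)^2}{\alpha(\beta-\alpha)}.$$

Let $r_n(t)$ be the rank of $ntT_w\cap M$. It is the number of points of this set minus the dimension of the space of
elements of $J_n$ supported on it:
$$r_n(t)=\#(ntT_w\cap M)-h^0\big(Y_w,\lfloor ntH\rfloor-(n+1)E\big).$$
The volume is a limit and is continuous (\cite{L}, Sections 2.2 and 11.4). Hence $2r_n(t)/n^2$ tends to
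$t^2/Q-\vol(tH-E)$. On the other hand, the greedy algorithm gives
$$\varphi_n(w)=n\int_0^\infty\Big(\binom{n+2}2-r_n(t)\Big)\,dt.$$
Choose $a,a'\in A$ forming a basis of $M$. The points $ia+ja'$ with $i,j\geq0$ and $i+j\leq n$ form an $n$-basis, so the
integrand vanishes for $t\geq\max(w(a),w(a'))$. By dominated convergence,
$$\Phi(w)=3\int_0^\beta\Big(1-\frac{t^2}{\alpha\beta}+\vol(tH-E)\Big)dt
=3\beta-\frac{\beta^2}{\alpha}+\frac{(\beta-\alpha)^2}{\alpha}=\alpha+\beta.$$
\end{proof}

\begin{exam}\label{ex. z}
Let $z=(iu_1+ju_2)/D$ be a primitive vector of $M$ with $i,j>0$. Then $\ell_w(x^z-1)=w(z)$. If $4ij<D$, this binomial is
negative at $(w_1,w_2)=(j,i)$. Near that point $\Phi=w(z)+Q/w(z)$, which is not linear on any open set. So there is an
open cone in which the rays of $\Sigma_n$ become dense. For the $A_r$-singularity with $r\geq4$ we can take $i=j=1$.
\end{exam}

\subsection{Piecewise linear limits}

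Let $v$ be a primitive lattice vector in the interior of $\sigma$, and put $p=v(u_1)$, $q=v(u_2)$. The group
$M\cap v^\perp$ is generated by $(pu_2-qu_1)/D$. The binomial $g_v=x^{(pu_2-qu_1)/D}-1$ defines the one-parameter
subgroup associated to $v$, and
$$\mu(g_v)=1,\qquad\ell_w(g_v)=\max(qw_1,pw_2)/D.$$

The next lemma is the key step. It determines the multiplicity of a curve disjoint from $Z_{g_v}$. A result of this
kind for space monomial curves was proved by K. Kurano and K. Nishida (\cite{KN}); here we argue with a cyclic cover.

\begin{lem}\label{l. root}
Assume $pq\leq D$. Let $f$ be irreducible with $\mu=\mu(f)>0$. Suppose that $\ell_w(f)\leq\mu w_2/q$ for some $w$ with
$q^2w_1>Dw_2$. Then $\mu=q$ and, after multiplying $f$ by a monomial, $f\in k[A]$ and $0,u_2\in\supp f$.
\end{lem}
\begin{proof}
Rescaling $w$ and slightly decreasing $w_1$, we may assume $w$ rational. We have
\begin{equation}\label{e. positive}
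\ell_w(g_v)\geq qw_1/D>\sqrt Q>w_2/q,
\end{equation}
so $f$ is not associate to $g_v$. The set $\supp f-o_f$ lies in the triangle $(\mu w_2/q)T_w$. Its vertices are $0$,
$\lambda u_1$ and $(\mu/q)u_2$, with $0<\lambda<\mu q/D$, and $v$ takes on them the values $0<\lambda p<\mu$.

The restriction of $f$ to $\{g_v=0\}\cong k^*$ is a non-zero Laurent polynomial in one variable $\xi$. Its exponents lie
in $v(\supp f)$ and it vanishes to order at least $\mu$ at $\xi=1$. Hence $\supp f-o_f$ contains both $0$ and $(\mu/q)u_2$.
In particular $o_f\in M$, and we may assume $o_f=0$. Since $u_2$ is primitive, $\kappa=\mu/q$ is an integer. Moreover, the
restriction is a non-zero constant times $(1-\xi)^\mu$. It remains to show that $\kappa=1$.

The curve $Z=Z_{g_v}\subset Y_w$ meets the toric boundary in the two fixed points corresponding to the vertices $0$ and
$u_2/w_2$ of $T_w$. At the first one $f$ is a unit, and at the second one $f/x^{\kappa u_2}$ is a unit. At $Z\cap E$, the
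function $f$ is a unit times the $\mu$th power of an equation of $E$, because its order along $Z$ is exactly $\mu$. At all
other points of $Z$ it is a unit. So, at every point of $Z$, $f$ is a unit times a $\kappa$th power.

Let $\pi:Y'\to Y_w$ be the normalization in the field obtained by adjoining $f^{1/\kappa}$. It has degree $\kappa$, as $f$ is
irreducible, and we have just seen that it is \'etale over a neighborhood of $Z$. The normalization $\mathbb P^1\to Z$ is
bijective, so every finite \'etale cover of $Z$ is trivial. Thus $\pi^{-1}(Z)$ consists of $\kappa$ disjoint curves, each with
self-intersection $Z^2=\ell_w(g_v)^2/Q-1$. This number is positive by (\ref{e. positive}). The Hodge index theorem, applied to
the pullbacks of these curves to a resolution of $Y'$, gives $\kappa=1$.
\end{proof}

\begin{lem}\label{l. constraints}
Suppose that $\Phi$ is piecewise linear with finitely many pieces. If $pq\leq D$, then $q=1$ or $q^2>D$; likewise $p=1$ or
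$p^2>D$.
\end{lem}
\begin{proof}
Theorem \ref{t. limit} gives $\alpha(\Phi-\alpha)=w_1w_2/D$. By unique factorization we obtain:
\begin{itemize}
\item[$(*)$] if $\alpha$ is linear on an open set, then it is a multiple of $w_1$ or of $w_2$ there.
\end{itemize}
Normalize $w_2=1$ and let $w^*$ be the point with $w_1=D/q^2$. Since $pq\leq D$, we have
$\ell_{w^*}(g_v)=1/q=\sqrt{Q(w^*)}$, and so $\alpha(w^*)=1/q$ by (\ref{e. bezout}).

As $Q$ is not the square of a linear form, there is an interval $I=\{D/q^2<w_1<D/q^2+\epsilon\}$ on which $\Phi$ is linear and
$\Phi^2\neq4Q$. Then $\alpha<\sqrt Q$ on $I$. The sets where the different polynomials are negative are open and disjoint, so a
single $f$ is negative on all of $I$. After shrinking $I$, the function $\alpha=\ell_w(f)/\mu(f)$ is linear on it. By $(*)$ and
continuity at $w^*$, it equals $qw_1/D$ or $w_2/q$. The first of these exceeds $\sqrt Q$ on $I$, so $\alpha=w_2/q$. By Lemma
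\ref{l. root} we have $\mu(f)=q$, and we may assume $o_f=0$ and $u_2\in\supp f$. Thus $\ell_w(f)=1$ on $I$.

Suppose $q>1$. An irreducible polynomial in $x^{u_2}$ has no multiple root, so $\supp f$ is not contained in the ray of $u_2$.
Hence there is a largest value $w_1'$ of $w_1$ for which $\ell_w(f)=1$, and $w_1'>D/q^2$. The polynomial $f$ is still negative
there, because $Q$ increases with $w_1$. For $w_1$ slightly larger than $w'_1$ we have $\ell_w(f)=w(u)$, for some $u\in\supp f$ outside
the ray of $u_2$. By $(*)$, $u=au_1$ with $a$ a positive integer. Therefore $1=aw_1'>D/q^2$. The statement about $p$ follows by
symmetry.
\end{proof}

\begin{pro}\label{p. unbounded}
If the surface $X$ is not special, then the number of rays of $\Sigma_n$ tends to infinity.
\end{pro}
\begin{proof}
Suppose that this number is bounded along a subsequence. Passing to a further subsequence, the rays converge, and $\Phi$ is
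linear between consecutive limit rays. So Lemma \ref{l. constraints} applies. We show that the chain is $[b]$ or $[b,b]$.

If $r=2$, then $D=b_1b_2-1$, $(p_1,q_1)=(1,b_2)$ and $(p_2,q_2)=(b_1,1)$. The lemma gives $b_2^2\geq b_1b_2$ and
$b_1^2\geq b_1b_2$, so $b_1=b_2$.

Assume $r\geq3$. For $1<l<r$ we have $p_l,q_l\geq2$. If $p_lq_l\leq D$, the lemma would give $p_l^2>D$ and $q_l^2>D$, which is
absurd. So $p_lq_l>D$, and $b_l=2$ by (\ref{e. rho}). Put $c=b_1-1$ and $c'=b_r-1$. Then $p_l=1+(l-1)c$ and $q_l=1+(r-l)c'$ for
$1\leq l\leq r$, and
$$D=(r-1)cc'+c+c',\qquad 0<p_2q_2-D=1+(r-3-c)c'.$$
Thus $c\leq r-3$, and symmetrically $c'\leq r-3$. Either $r\geq5$, or $r=4$ and $c=c'=1$. In both cases $D>4cc'$.

Let $z\in M$ be the primitive vector with $v_1(z)=\cdots=v_r(z)=1$. Then $v_0(z)=c$ and $v_{r+1}(z)=c'$, that is,
$z=(c'u_1+cu_2)/D$. By Example \ref{ex. z}, $\Phi$ is not piecewise linear, a contradiction.
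\end{proof}

\section{Boundedness and stabilization}

We now compute the Nash blowups of large order of the special singularities, without normalizing. This will complete the
classification.

Let $X$ be special. Denote by $x_1,\ldots,x_s$ the variables of weight $1$ and by $y_1,\ldots,y_t$ those of weight $b$; for
$\frac1D(1,\ldots,1)$ we take $t=0$. We write $x=x_1$, $y=y_1$, and identify monomials with their exponents. Each of the
following lists, in which $i\geq2$, is a basis of $M$:
\begin{align*}
\mbox{(I)}\quad&x^D,\quad x_i/x,\quad y_j/x^b\ \ (j\geq1);\\
\mbox{(II)}\quad&x^b/y,\quad (y/x)^{b+1},\quad x_i/x,\quad y_j/y\ \ (j\geq2),\qquad\mbox{if }t>0.
\end{align*}
Let $\Gamma$ be the free semigroup generated by one of these lists and let $\tau\subset\sigma$ be its dual cone. We may permute
the $x_i$, permute the $y_j$ and, if $t>0$, interchange the roles of the two groups of variables, since $b^2\equiv1\bmod D$.
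Comparing $\min w(x_i)$ with $\min w(y_j)$ shows that the cones $\tau$ obtained in this way cover $\sigma$.

Let $\fa\subset k[x_1,\ldots,y_t]$ be the ideal of the orbit of $(1,\ldots,1)$, which consists of $D$ points. Putting $m=n+1$, we
have $J_n=\fa^m\cap k[A]$. Since $\fa^m$ is stable under the group, $in_w(J_n)=in_w(\fa^m)\cap k[A]$.

We define a function $\nu$ on monomials. Let $R$ be a monomial not involving $x$ in case (I), and involving neither $x$ nor $y$ in
case (II). Set
\begin{align*}
\mbox{(I)}\quad&\nu(x^iR)=\lfloor i/D\rfloor+\deg R;\\
\mbox{(II)}\quad&\nu(x^{bl+i}y^jR)=l+\lfloor(i+bj)/D\rfloor+\deg R\qquad(0\leq i<b).
\end{align*}
In both cases exactly $D\binom{n+d}{d}$ monomials satisfy $\nu<m$. This is also the colength of $\fa^m$.

In case (II) we need the invariant polynomial
$$F=1-\sum_{\substack{I,J\geq1\\ I+J\leq b+1}}(-1)^{I+J}\binom{b+1}{I+J}\,x^{bI-J}y^{bJ-I}.$$
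Up to a change of coordinates, it defines the negative curve studied in \cite{GGK1}. The pairs $(I,J)$ in the sum form a
$(b-1)$-basis of $\Z^2$, with Lagrange polynomials
$\binom{U-1}{I-1}\binom{V-1}{J-1}\binom{b+1-U-V}{b+1-I-J}$. Evaluating the interpolation formula at $U=V=0$ shows that $F\in\fa^b$.

Give $x$ and $y$ the weights $1$ and $b$, and call the resulting degree the \textit{weighted degree}. On these two variables, every
$w$ in the interior of $\tau$ is a positive combination of the weighted degree and the total degree. The monomial indexed by $(I,J)$
has weighted degree $DJ$ and total degree $(b-1)(I+J)$. So the initial monomial of $F$ is $y^D$, which corresponds to $(1,b)$.

\begin{lem}\label{l. initial}
For generic $w\in\tau$ and all $m$, the ideal $in_w(\fa^m)$ is spanned by the monomials with $\nu\geq m$.
\end{lem}
\begin{proof}
By the count of colengths, it is enough to show that these monomials belong to $in_w(\fa^m)$. In case (I) this follows from the fact
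that $x^D-1$, $x_i-x$ and $y_j-x^b$ lie in $\fa$.

In case (II), let $\fa_0=\fa\cap k[x,y]$. Using the elements $x_i-x$, $y_j-y$ and $x^b-y$ of $\fa$, we are reduced to proving that
\begin{equation}\label{e. claim}
x^iy^j\in in_w(\fa_0^m)\quad\mbox{if}\quad0\leq i<b\quad\mbox{and}\quad\delta:=i+bj\geq Dm.
\end{equation}
If $m\geq b$ then $j\geq D$, and multiplication by $F$ deduces (\ref{e. claim}) from the same statement for $(m-b,i,j-D)$. So we
assume $m<b$.

Order the monomials of $k[x,y]$ by weighted degree and then by the exponent of $x$, and call this order $\prec$. For any $m'$ and any
$\delta'\geq Dm'$, the forms $x^{\delta'-bl}(x^b-y)^l$, $0\leq l\leq\delta'/b$, span all forms of weighted degree $\delta'$. They lie in
$\langle x^D,x^b-y\rangle^{m'}$ because $b\leq D$. Hence every monomial of weighted degree at least $Dm'$ is the top form of an element of
$\fa_0^{m'}$. Multiplying by powers of $x^b-y$ and counting colengths, we conclude that $in_\prec(\fa_0^m)$ is spanned by the monomials
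with $\nu\geq m$.

Consider a monomial $x^{bl+i'}y^{j'}$, $0\leq i'<b$, of the normal form of $x^iy^j$ with respect to $\prec$. It has the same character as
$x^iy^j$, and the latter is the smallest monomial of weighted degree $\delta$. So its weighted degree is $\delta-De$ for an integer
$e\geq1$. The condition $\nu<m$ gives $l<m<b$ and
$$\delta-De-bl<D(m-l)\leq\delta-Dl.$$
Thus $e>l-bl/D>l-1$, that is, $e\geq l$. Moreover $i'\equiv i+e\bmod b$, whence $i'\leq i+e$. Therefore
$$(bl+i'+j')-(i+j)=\frac{b-1}{b}\big(b(l-e)+i'-i-e\big)\leq0.$$
So each monomial of the normal form has smaller weighted degree than $x^iy^j$ and no larger total degree. It follows that it has smaller
$w$-weight, which proves (\ref{e. claim}).
\end{proof}

\begin{pro}\label{p. special}
Let $X$ be special. Assume $n\geq D$ if $t=0$, and $n\geq bD$ if $t>0$. Then $\Na$ is the non-singular toric variety whose maximal cones are
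the cones $\tau$ above.
\end{pro}
\begin{proof}
By Lemma \ref{l. initial}, $B=\{u\in A\mid\nu(u)<m\}$ is $w$-minimal for all $w\in\tau$. Hence $u_B$ is a vertex of $\NP_n(A)$, and the
semigroup of its chart is contained in $\Gamma$. Since the cones $\tau$ cover $\sigma$, it suffices to prove that this semigroup contains
each generator $\gamma$ of $\Gamma$.

Suppose that $f\in J_n$ is supported in $a-\Gamma$, that $a$ and $a-\gamma$ belong to $\supp f$, and that $\nu(a-\gamma)<m$. The normal form
modulo $J_n$ of a monomial $a'$ is supported in $a'-\Gamma$, because it is the same for all generic $w\in\tau$. As $\gamma$ is indecomposable
in $\Gamma$, the monomials of $f$ other than $a$ and $a-\gamma$ contribute nothing to the coefficient of $a-\gamma$ in the normal form of $f$.
That normal form is zero, so $a-\gamma$ occurs in the normal form of $a$. Replacing $a-\gamma$ by $a$ is thus an exchange, and it adds $\gamma$
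to $u_B$. It remains to find $f$.

In case (I), the generator $x^D$ is already in $A$. For $\gamma=x_i/x$ or $y_j/x^b$, take $f=g^D(x^D-1)^{m-D}$ with $g=x_i-x$ or $y_j-x^b$,
respectively. Then $\nu(a-\gamma)=m-1$.

In case (II), write $m=\kappa D+\kappa'b$ with $\kappa,\kappa'\geq1$, which is possible since $m>bD$. For $\gamma=x_i/x$, $y_j/y$ or $x^b/y$,
take $f=g^{\kappa D}F^{\kappa'}$ with $g=x_i-x$, $y_j-y$ or $x^b-y$, respectively. The coefficient of $a-\gamma$ is $\pm\kappa D$, and again
$\nu(a-\gamma)=m-1$. For $\gamma=(y/x)^{b+1}$ take $f=(x^b-y)^{\kappa D}F^{\kappa'}$. The term of $F$ indexed by $(2,b-1)$ shows that
$a-\gamma$, which is the monomial $x^{b\kappa D+b+1}y^{\kappa'D-b-1}$, has coefficient $\pm\kappa'$. Finally,
$$\nu(a-\gamma)=\kappa D+1+\Big\lfloor b\kappa'-\frac{D+b}{D}\Big\rfloor=m-1.$$
\end{proof}

\begin{teo}\label{t. bounded}
For an isolated cyclic quotient singularity $X$ of dimension $d\geq2$, the following conditions are equivalent.
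\begin{itemize}
\item[(i)] $X$ is special.
\item[(ii)] For $n\gg0$, $\Na\to X$ is a resolution of singularities which does not depend on $n$.
\item[(iii)] The sequence of higher Nash blowups of $X$ stabilizes.
\item[(iv)] The sequence of higher Nash blowups of $X$ is bounded.
\item[(v)] The number of exceptional divisors of $\Nn\to X$ does not tend to infinity.
\end{itemize}
\end{teo}
\begin{proof}
Proposition \ref{p. special} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. If $Y$ dominates every $\Na$, then
each exceptional divisor of $\Nn$ appears on the normalization of $Y$. This gives (iv)$\Rightarrow$(v).

Assume (v). Along a subsequence, $\Sigma_n$ has a bounded number of rays, hence of cones. Normalize $a_1=1$. By Lemma \ref{l. face} and Proposition
\ref{p. unbounded}, each surface $\frac1D(1,a_j)$ is special. So for every $j$ either $a_j\equiv1$, or $D=b^2-1$ and $a_j\equiv b\bmod D$. This is (i).
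\end{proof}

\begin{rem}
For the chain $[b,b]$, the stable Nash blowup is the blowup of the minimal resolution at the intersection of its two exceptional curves. Hence the only
toric surface singularities whose minimal resolution equals $\Nn$ for infinitely many $n$ are the cones over rational normal curves. By contrast, the
F-blowups of large order give the minimal resolution of every normal toric surface (\cite{Y1}).
\end{rem}

\section{Generic failure of Yasuda's conjecture}

We exhibit a vertex of the Newton polygon whose normal cone is too large to be regular unless it reaches a certain ray. A comparison of two explicit bases
then shows that it does not reach that ray.

\subsection{Surfaces}

Let $d=2$, fix $1\leq l<r$, and put $v=v_l$, $v'=v_{l+1}$. We use $(i,j)=(v(u),v'(u))$ as coordinates on $M$. Setting $\eta=p_l/p_{l+1}$ and
$\theta=q_{l+1}/q_l$, we have
$$\sd=\{\theta i\leq j\leq i/\eta\},\qquad b_l-1<1/\eta\leq b_l,\qquad b_{l+1}-1<1/\theta\leq b_{l+1}.$$

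Assume $b_l\geq4$ and let $S$ be a shift of $A$. The \textit{columns} of $S$ are its non-empty intersections with the lines on which $v$ is constant. We
number them $0,1,\ldots$ and denote their cardinalities by $c_0,c_1,\ldots$. From one column to the next, the lowest point rises by $0$ or $1$ and the highest
point rises by at least $3$. So $c_{i+1}\geq c_i+2$.

Let $m=n+1\geq1$. Define a permutation $e_0,\ldots,e_{m-1}$ of $1,\ldots,m$ by listing first the $c_i$ which are at most $m$, in increasing order, and then the
remaining numbers, in decreasing order. Put $e_i=0$ for $i\geq m$. Then $e_i\leq c_i$ and, as no two of the $c_i$ are consecutive integers,
\begin{equation}\label{e. drop}
e_{i-1}-e_i\leq2\qquad\mbox{for all }i\geq1.
\end{equation}
Let $B_n(S)$ consist of the lowest $e_i$ points of column $i$, for all $i$.

\begin{lem}\label{l. columns}
$B_n(S)$ is a $v$-minimal $n$-basis of $S$, and it is the only $(2v+v')$-minimal one.
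\end{lem}
\begin{proof}
That $B=B_n(S)$ is an $n$-basis is the classical B\'ezout argument. A polynomial of degree less than $m$ vanishing on $B$ is divisible by the equation of the
line containing $m$ of its points, then by that of the line containing $m-1$ of them, and so on. Hence it is zero.

For $v$-minimality we must check that the columns $0,\ldots,i$ of $S$ have total rank at most $e_0+\cdots+e_i$. This is clear if $c_i\leq m$ or $i\geq m$.
Otherwise, the numbers $e_i,e_i+1,\ldots,m$ all occur among $e_0,\ldots,e_i$. The corresponding $m-e_i+1$ parallel lines impose $m+(m-1)+\cdots+e_i$ conditions
on polynomials of degree less than $m$. The other columns up to the $i$th are contained in $B$. The bound follows.

Consider an exchange removing a point $u'$ of column $i'$ and adding a point $u$ of column $i$. By $v$-minimality, $i\geq i'$. Since the lowest points of the
columns do not descend, (\ref{e. drop}) gives
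$$v'(u')-v'(u)\leq e_{i'}-1-e_i\leq2(i-i')-1.$$
So every exchange strictly increases $2v+v'$.
\end{proof}

\begin{lem}\label{l. regular}
Assume $b_l\geq4$. Let $\mathcal P$ be the Minkowski sum of $\NP_n(A)$ and of finitely many (possibly zero) polygons $\NP_{n'}(S)$, with $S$ a shift of $A$. If
the normal fan of $\mathcal P$ is regular, then $B_n(A)$ is $(v+v')$-minimal.
\end{lem}
\begin{proof}
By Lemma \ref{l. columns}, $2v+v'$ is interior to a maximal cone $\tau$ of the normal fan, $\tau$ contains $v$, and $B_n(A)$ is $w$-minimal for all $w\in\tau$.
If the fan is regular, then $v$ spans one of its rays. Hence $\tau$ is generated by $v$ and $\lambda v+v'$ for some $\lambda\in\Z$. Since $2v+v'$ is interior,
$\lambda\leq1$, and so $v+v'\in\tau$.
\end{proof}

\begin{lem}\label{l. sum}
Assume $b_l\geq4$ and let $B=B_n(A)$. Then
$$u_B=\frac{m^3}6\Big(\frac{q_l}{D}\,u_1+\frac1{q_l}\,u_2\Big)+O(m^2),$$
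where, in the coordinates $(i,j)$, the implied constant is absolute.
\end{lem}
\begin{proof}
Put $\rho=1/\eta-\theta=D/(p_lq_l)>2$. Then $c_i=\rho i+O(1)$. If $i<m$ and $c_i>m$, the count in the proof of Lemma \ref{l. columns} gives
$$i+1=(m-e_i+1)+\#\{i'\mid c_{i'}<e_i\},$$
so $e_i=\frac\rho{\rho-1}(m-i)+O(1)$. Thus each column of $B$ differs by $O(1)$ points from the corresponding column of $m\Delta$, where $\Delta$ is the triangle
with vertices
$$0,\qquad\rho^{-1}(1,1/\eta)=q_lu_1/D,\qquad(1,\theta)=u_2/q_l.$$
This triangle has area $1/2$ and lies in $[0,1]\times[0,2]$. Therefore $u_B$ differs by $O(m^2)$ from the integral of $u$ over $m\Delta$, which is the stated main term.
\end{proof}

If also $b_{l+1}\geq4$, we may interchange the roles of $v$ and $v'$ and obtain a second $n$-basis $B'\subset A$. By Lemma \ref{l. sum}, the coefficient of $m^3/6$
in $(v+v')(u_B)$ is $\frac{1+\eta}{1-\eta\theta}+1+\theta$. For $B'$ the roles of $\eta$ and $\theta$ are reversed. Consequently
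\begin{equation}\label{e. compare}
(v+v')(u_B-u_{B'})=\frac{m^3}6\cdot\frac{\eta\theta(\eta-\theta)}{1-\eta\theta}+O(m^2),
\end{equation}
again with an absolute constant.

\begin{teo}\label{t. surfaces}
Let $X$ be a toric surface whose chain has two consecutive entries $b_l,b_{l+1}\geq4$. If the chain is not $[b,b]$, then $\Nn$ and $\Na$ are singular for all $n\gg0$.
\end{teo}
\begin{proof}
Suppose that $\Sigma_n$ is regular for infinitely many $n$. Reversing the chain if necessary, we may assume $\eta\geq\theta$. By Lemma \ref{l. regular}, $B_n(A)$ is
$(v+v')$-minimal for these $n$. Then (\ref{e. compare}) forces $\eta=\theta$. So $u_1=(p,q)$ and $u_2=(q,p)$, where $p=p_l<q=q_l$ and $D=q^2-p^2$.

Take $w=v+v'$, so that $w_1=w_2$ and $q^2w_1>Dw_2$. Lemma \ref{l. sum} gives $\Phi(w)=qw_1/D+w_2/q$. The two summands have product $Q$, so Theorem \ref{t. limit} gives
$\alpha(w)=w_2/q<\sqrt Q$. Let $f$ be negative at $w$. Since $pq\leq D$ by (\ref{e. rho}), Lemma \ref{l. root} shows that $\mu(f)=q$ and that $f$ may be assumed to be
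supported in the triangle with vertices $0,u_1,u_2$.

This triangle has $2+q-p$ lattice points on its boundary. By Pick's formula, it has $\binom q2-\binom p2$ interior lattice points. The Newton polygon of $f$ has dimension
two, because $f$ is irreducible and $\mu(f)\geq2$. Its number of interior lattice points is the arithmetic genus of the closure of $\{f=0\}$ in the associated toric surface
(\cite{CLS}, Proposition 10.5.8). This genus is at least $\binom q2$, since the curve is integral and has a point of multiplicity $q$. Hence $p=1$, that is,
$p_l=q_{l+1}=1$. So $l=1$, $r=2$, and the chain is $[q,q]$.
\end{proof}

Together with Theorem \ref{t. bounded}, this decides Yasuda's conjecture for all toric surfaces whose exceptional curves have self-intersection at most $-4$: it holds
precisely for $[b]$ and $[b,b]$.

\subsection{All orders and all dimensions}

Small orders are handled by a long string of entries equal to $2$.

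\begin{lem}\label{l. twos}
Let $d=2$ and consider a string of consecutive indices $l$ with $b_l=2$. For any shift $S$ of $A$, at most $K_n=4^{(4n+5)(n+1)}$ of the corresponding $v_l$ span rays of the
normal fan of $\NP_n(S)$.
\end{lem}
\begin{proof}
The form $\delta=v_l-v_{l-1}=v_{l+1}-v_l$ is the same for all $l$ in the string, and so is the vector $z\in M$ with $\delta(z)=0$ and $v_l(z)=1$. We have
$0<\delta(u_1)\leq p_l$ and $0<-\delta(u_2)\leq q_l$. Write $S=(o+\sd)\cap M$. For $a\in\Z$, the \textit{row} $S\cap\{\delta=a\}$ has the form $s_a+\N z$. Only its first $n+1$
points can belong to a $v_l$-minimal basis, since they have the same rank as the whole row.

Put $\lambda_+=p_l/\delta(u_1)$ and $\lambda_-=-q_l/\delta(u_2)$, and let $\lambda\geq1$ be the smaller of the two. According to the sign of $a-\delta(o)$, we have
$$0\leq v_l(s_a-o)-\lambda_\pm|a-\delta(o)|<1.$$
On the side where $\lambda_\pm=\lambda$, take the first $n+1$ points of each of the $n+1$ rows closest to $\delta(o)$. They form a set of full rank on which
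$v_l(u-o)\leq2\lambda(n+1)$. Every point of a $v_l$-minimal basis therefore satisfies this inequality, and so lies in a row with $|a-\delta(o)|\leq2(n+1)$.

Thus all $v_l$-minimal bases lie in a set of at most $(4n+5)(n+1)$ points which does not depend on $l$. If $v_l$ spans a ray of the normal fan, it is orthogonal to a non-zero
vector $u_B-u_{B'}$, with $B$ and $B'$ contained in this set. There are at most $K_n$ such pairs, and each one accounts for at most one $l$.
\end{proof}

\begin{pro}\label{p. pattern}
For each $d\geq2$ there is an integer $h$ with the following property. Let $X=\frac1D(a_1,\ldots,a_d)$. If the chain of $\frac1D(a_1,a_2)$ contains the consecutive entries $4,6$
and a string of $h$ entries equal to $2$, then $\Nn$ and $\Na$ are singular for every $n$.
\end{pro}
\begin{proof}
It suffices to show that the fan $\Sigma_n'$ of Lemma \ref{l. face} is never regular. If $(b_l,b_{l+1})=(4,6)$, then $\eta\geq1/4$ and $1/6\leq\theta<1/5$. The coefficient of
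$m^3/6$ in (\ref{e. compare}) is then at least $1/480$. So there is an absolute constant $n_0$ such that $B_n(A')$ is not $(v+v')$-minimal for $n\geq n_0$. By Lemma
\ref{l. regular}, $\Sigma'_n$ is not regular for these $n$.

For $n<n_0$, the fan $\Sigma_n'$ is the common refinement of at most $\binom{n_0+d-2}{d-2}$ fans to which Lemma \ref{l. twos} applies. If $h>K_{n_0}\binom{n_0+d-2}{d-2}$, it misses a
ray of the minimal resolution, and so it is not regular.
\end{proof}

\begin{teo}\label{t. almost all}
Fix $d\geq2$. Consider the tuples $(a_1,\ldots,a_d)\in((\Z/D)^\times)^d$ such that, for $X=\frac1D(a_1,\ldots,a_d)$, both $\Na$ and $\Nn$ are singular for every $n$. Their proportion
tends to $1$ as $D\to\infty$.
\end{teo}
\begin{proof}
Let $0<a<D$ represent $a_2/a_1$. It is uniformly distributed among the units modulo $D$. If $t_1,t_2,\ldots$ are the partial quotients of the ordinary continued fraction of $D/a$, the
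chain of $\frac1D(1,a)$ is, apart from its last entry,
$$t_1+1,\ \underbrace{2,\ldots,2}_{t_2-1},\ t_3+2,\ \underbrace{2,\ldots,2}_{t_4-1},\ t_5+2,\ \ldots$$
(see \cite{P}, Section 2). So Proposition \ref{p. pattern} applies if the block $(2,1,4,h+1)$ occurs among the $t_i$, starting at an odd index and away from both ends. This is guaranteed
by an occurrence, away from both ends, of the block
$$(2,1,4,h+1,1,2,1,4,h+1).$$

By the ergodicity of the Gauss map, the latter block occurs infinitely often in the continued fraction of almost every real number in $(0,1)$. Any finite number of partial quotients is
locally constant near an irrational number. Hence there is an open set $U\subset(0,1)$ of measure one such that Proposition \ref{p. pattern} applies whenever $a/D\in U$. The reduced
fractions with denominator $D$ become equidistributed in $(0,1)$ as $D\to\infty$, so the proportion of them lying in $U$ tends to $1$.
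\end{proof}

\begin{thebibliography}{GGK2}
\bibitem[C]{C}E. Ch\'avez-Mart\'inez; \textit{Factorization of the normalization of the Nash blowup of order $n$ of $A_n$ by the minimal resolution}, Rev. Mat. Iberoam. \textbf{39} (2023), 1201--1232.
\bibitem[CDG]{CDG}E. Ch\'avez-Mart\'inez, D. Duarte, A. Giles Flores; \textit{A higher-order tangent map and a conjecture on the higher Nash blowup of curves}, arXiv:1803.04595.
\bibitem[CLS]{CLS}D. Cox, J. Little, H. Schenck; \textit{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, AMS, 2011.
\bibitem[Cu]{Cu}S. D. Cutkosky; \textit{Symbolic algebras of monomial primes}, J. Reine Angew. Math. \textbf{416} (1991), 71--89.
\bibitem[D]{D}D. Duarte; \textit{Higher Nash blowup on normal toric varieties}, arXiv:1305.5661.
\bibitem[DN]{DN}D. Duarte, L. N\'u\~nez-Betancourt; \textit{Higher Nash blowups of normal toric varieties in prime characteristic}, arXiv:2002.07081.
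\bibitem[GGK1]{GGK1}J. Gonz\'alez-Anaya, J. L. Gonz\'alez, K. Karu; \textit{On a family of negative curves}, arXiv:1712.04635.
\bibitem[GGK2]{GGK2}J. Gonz\'alez-Anaya, J. L. Gonz\'alez, K. Karu; \textit{The geography of negative curves}, arXiv:2104.03950.
\bibitem[KN]{KN}K. Kurano, K. Nishida; \textit{Infinitely generated symbolic Rees rings of space monomial curves having negative curves}, Michigan Math. J. \textbf{68} (2019).
\bibitem[L]{L}R. Lazarsfeld; \textit{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem[OZ]{OZ}A. Oneto, E. Zatini; \textit{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{49} (1991), 71--82.
\bibitem[P]{P}P. Popescu-Pampu; \textit{The geometry of continued fractions and the topology of surface singularities}, Adv. Stud. Pure Math. \textbf{46} (2007), 119--195.
\bibitem[T]{T}R. Toh-Yama; \textit{Higher Nash blowups of $A_3$-singularity}, arXiv:1804.11050.
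\bibitem[Y]{Y}T. Yasuda; \textit{Higher Nash blowups}, Compositio Math. \textbf{143} (2007), 1493--1510.
\bibitem[Y1]{Y1}T. Yasuda; \textit{Universal flattening of Frobenius}, Amer. J. Math. \textbf{134} (2012), 349--378.
\end{thebibliography}

\end{document}
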